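\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Nested chattering, self-organised criticality and the Devil's staircase in coupled bouncing balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statistics of impacts are derived from the equations of motion for $n$ inelastic balls sharing a recoiling, vibrating base. For every finite $n$ and every amplitude of sinusoidal drive, the number of impacts larger than $u$ is shown to be at most of order $(\log 1/u)^n$, and the power $n$ is attained. A Gutenberg-Richter law can therefore hold only over a finite range of sizes. Identical balls on a hinged base are solved exactly on an open set of parameters. They have an attracting state of recurring avalanches, which obeys this law over a number of decades proportional to $n$. The $b$-value is $D/2$ and the temporal correlation exponent is $1-D$, where $D$ is the root of an explicit equation. For infinitely many balls the accumulated activity is a Devil's staircase on a Cantor set of dimension $D$.
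\end{abstract}

\maketitle

\section{Introduction}
Sandpiles, earthquake faults and evolving species all alternate between quiet periods and bursts of widely different sizes. Self-organised criticality (SOC) \cite{btw} was proposed as a common cause. The Bak-Sneppen model \cite{bs} linked it to punctuated equilibrium \cite{gould} and, through the work of Ito \cite{ito}, to seismicity. In these models the avalanche is written into the update rule. A mechanical system in which it follows from Newton's laws would show where the scaling comes from.

Gianchandani, Iyengar and Panigrahi \cite{gip} proposed such a system, with up to five balls on a piezoelectric layer driven by a loudspeaker. From its signal they inferred a Gutenberg-Richter relation, a power-law temporal correlation with exponent below one, and a staircase of activity that grows richer as balls are added. They left the dynamical explanation open. A single ball is well understood \cite{holmes,luck}, including its chattering, an infinite sequence of diminishing bounces in finite time \cite{budd}. For more general systems with impacts there are results on well-posedness \cite{ballard}, on attraction to rest \cite{leine,or}, and on when a body with several contact points chatters \cite{baranyai}. We know of none that gives the distribution of impact sizes for several coupled contacts.

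Here, we derive this distribution and determine in what sense the three reported features can be true. With finitely many balls, the number of small impacts grows at most as a power of a logarithm (Theorem~\ref{finite}). A power law nevertheless holds in a window that widens with each added ball, and for a hinged base we compute its exponents (Theorem~\ref{gr}). A true Devil's staircase appears in the infinite chain, and never for finitely many balls (Theorem~\ref{stair}). All the results are analytical.

The system consists of $n$ balls that move vertically and interact only through the base. Let $q_i\ge0$ be the gap under ball $i$. The contact force $R_i$ is a nonnegative measure in time, carried by the times at which $q_i=0$. The equations of motion are
\begin{equation}\label{eom}
\ddot q=W\,\bigl(R-f(t)\,p\bigr).
\end{equation}
The symmetric positive definite matrix $W$ describes the recoil, $p$ is a constant vector, and $f$ is the effective gravity. We put
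\[
x=W^{-1}q,\qquad v=\dot x,\qquad |v|^2=v\cdot Wv,
\]
so that $\dot v=R-fp$ and $\dot q=Wv$. The velocity has bounded variation. An \emph{impact} is a jump $P=v^+-v^-$, and its size is $|P|$.

We use Moreau's form of Newton's impact law \cite{moreau}, with restitution $0\le e<1$. For each touching ball, $\dot q_i^++e\dot q_i^-\ge0$, with equality if $P_i>0$. Then $|v^+|^2-|v^-|^2=(1-e)P\cdot\dot q^-$ and $|P|^2=-(1+e)P\cdot\dot q^-$, whence
\begin{equation}\label{loss}
|v^+|^2\le|v^-|^2-\eta|P|^2,\qquad \eta=\frac{1-e}{1+e}.
\end{equation}
For finite $n$ and analytic $f$, the initial state determines the motion uniquely \cite{ballard}.

Two bases will be kept in mind. A \emph{rigid base} of mass $\mu_0$, carrying balls of masses $\mu_i$ and subject to a net upward external force $F$, has
\[
W_{ij}=\frac{\delta_{ij}}{\mu_i}+\frac1{\mu_0},\quad f=g+\frac F{\mu_0},\quad Wp=(1,\dots,1).
\]

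A \emph{hinged base} is a lumped model of a flexible layer. It is a row of nodes of mass $\mu_0$ joined by light, nearly horizontal links, with a ball of mass $\mu$ over the middle of each link. The nodes are driven by the forces that would move the base rigidly, with acceleration $g\Gamma\sin\omega t$, if all the balls rested on it. Elastic forces caused by the recoil are neglected. A contact force is shared equally by two nodes, so $W_{ii}=1/\mu+1/(2\mu_0)$ and $W_{i,i\pm1}=1/(4\mu_0)$. In suitable units $p_i=1$, $f=1+\Gamma\sin\omega t$, and
\begin{equation}\label{chain}
q_i=x_i+\kappa(x_{i-1}+x_{i+1}),\quad \kappa=\frac{\mu}{4\mu_0+2\mu}<\frac12,
\end{equation}
with $x_0=x_{n+1}=0$. We call this system the chain and allow $n=\infty$. We begin by solving it.

\section{Exact Mode Decomposition}
When a ball strikes the chain, the base recoils from under its resting neighbour. The neighbour then makes a rapid series of small bounces, each of which disturbs the next ball. The motion is thus made of fast oscillations riding on slower ones. In Ref.~\cite{gip} such scales were separated empirically. In the chain a triangular change of variables separates them exactly.

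Define $\theta\in(0,1)$ by $\kappa=\theta/(1+\theta^2)$, and put
\[
\theta_{n+1}=0,\qquad \theta_i=\frac{\kappa}{1-\kappa\theta_{i+1}}.
\]
For $n=\infty$ put $\theta_i=\theta$. Since $\theta-\theta_i=\theta\theta_i(\theta-\theta_{i+1})$, we have $\kappa\le\theta_i\le\theta$ for $i\le n$, and
\begin{equation}\label{conv}
0\le\theta-\theta_{i+1}\le\theta^{2(n-i)+1}.
\end{equation}
The \emph{modes} are $w_i=x_i+\theta_ix_{i-1}$, with $w_{n+1}=0$. Equation \eqref{chain} becomes
\begin{equation}\label{modes}
q_i=(\kappa/\theta_i)\,w_i+\kappa\, w_{i+1}.
\end{equation}
Set $G_1=1$, $G_i=1+\theta_i$ for $i\ge2$, and
\[
\eps_i=e-(1+e)\kappa\theta_{i+1},\qquad \rho_i=(1+\eps_i)\theta_{i+1}.
\]
Far from the last ball these tend to
\begin{equation}\label{ratios}
\eps=\frac{e-\theta^2}{1+\theta^2},\qquad \rho=(1+\eps)\theta,
\end{equation}
and always $\eps\le\eps_i\le e$. The replacement of a collapsing sequence of collisions by an effective restitution is known from the inelastic piston \cite{piston}.

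Let $f_\pm=1\pm\Gamma$, $\beta=f_+/f_-$ and $T_0=2\pi/\omega$. Whenever we use the modes we assume $\Gamma<1$, $\eps>0$, and the weak coupling condition
\begin{equation}\label{nest}
\chi:=\frac{\beta^{3/2}\,\theta(1+\theta)(1+e)}{\eps\,(1-e)}<1.
\end{equation}
It implies $\rho<\eps$ and $\eps+\rho<1$.

Start with $w_1>0$ and all other modes at rest at zero, and apply the following rules.
\begin{enumerate}
\item A \emph{flight} of mode $i$ obeys $\ddot w_i=-G_if$ until $w_i$ returns to zero. Let $V$ be its landing speed.
\item The landing launches a new flight of mode $i$, with speed $\eps_iV$.
\item If $i<n$, it also launches a flight of mode $i+1$, with speed $\rho_iV$.
\item Outside its flights, each mode is zero.
\end{enumerate}
Mode 1 is exactly the classical bouncing ball with restitution $\eps_1$. A flight together with its successors under rule 2 is a \emph{train}. The first flight of a train of mode 2, together with all its descendants, is an \emph{avalanche}.

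\begin{proposition}\label{solve}
Suppose that the flights of mode 1 last less than $T_0/\chi$. Each train of mode $i+1$ ends within the first fraction $\chi$ of the flight of mode $i$ launched together with it. The rules define a motion of the chain. Its impacts are the landings, and a landing of mode $i$ is an impact of ball $i$ alone, of size $(1+\eps_i)V$.
\end{proposition}

\begin{proof}
A flight launched at $t_0$ with speed $U$ has a duration $\tau$ given by $U\tau=G_i\int_0^\tau(\tau-s)f(t_0+s)\,ds$. Hence
\begin{equation}\label{dur}
\frac{2U}{G_if_+}\le\tau\le\frac{2U}{G_if_-}.
\end{equation}
The logarithmic derivative of $\dot w_i^2/2+G_ifw_i$ lies between $0$ and $\dot f/f$. So
\begin{equation}\label{dist}
-\Lambda_-\le2\log(V/U)\le\Lambda_+,
\end{equation}
where $\Lambda_+$ and $\Lambda_-$ are the total rise and fall of $\log f$ during the flight. The flights along a line of descent follow one another in time, and within one period $\log f$ rises and falls by at most $\log\beta$. Within one period, therefore, the speeds along such a line equal the initial speed times the product of the ratios $\eps_j,\rho_j$ used, up to a single factor between $\beta^{-1/2}$ and $\beta^{1/2}$.

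Consider a landing of mode $i$ with speed $V$, and let $\tau$ be the duration of the next flight of that mode. While the train of mode $i+1$ has lasted less than $T_0$, its $k$th flight ($k\ge0$) has launch speed at most $\beta^{1/2}\eps_{i+1}^k\rho_iV$. By \eqref{dur} and \eqref{nest}, the durations add up to at most
\[
\frac{2\beta^{1/2}\rho_iV}{G_{i+1}f_-(1-\eps_{i+1})}\le\chi\,\frac{2\eps_iV}{G_if_+}\le\chi\tau.
\]
Now $\chi\tau<T_0$, by assumption for $i=1$ and by induction for larger $i$. The bound therefore applies to the whole train, and the first claim follows.

Consequently the modes in flight at any time are $1,\dots,k$, for some $0\le k\le\infty$. The flights of one mode are disjoint, so by \eqref{dur} their speeds are summable on bounded time intervals. Thus $\ddot w_i$ consists of $-G_if$ during flights and of atoms at launches and landings. Put $R_i=\ddot x_i+f$. Apart from the atoms, $\ddot x_i=-f$ for $i\le k$, so that $R_i=0$. For $i>k$ we have $\ddot x_i=-\theta_i\ddot x_{i-1}$, so that $|\ddot x_i|\le f$ and $R_i\ge0$. By \eqref{modes}, $q_i=0$ for $i>k$, and $q\ge0$ throughout.

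At a landing of mode $i$, the velocity $\dot w_i$ jumps by $(1+\eps_i)V$, and $\dot w_{i+1}$ jumps by $\theta_{i+1}$ times this amount. Hence only $v_i$ jumps, and $P_i=(1+\eps_i)V$. Just before the landing, $q_i=0$ and $\dot q_i^-=-\kappa V/\theta_i$. Since $1+\eps_i=(1+e)\kappa/\theta_i$, we get $\dot q_i^+=\dot q_i^-+P_i=-e\dot q_i^-$. The balls $j<i$ are in the air. The balls $j>i$ have $\dot q_j^-=0$, $\dot q_j^+\ge0$ and $P_j=0$. This is Moreau's law.
\end{proof}

For finite $n$ this is the only motion with the given initial state. For $n=\infty$ we always mean the motion just constructed. The recoil acts in both directions and has been retained in full. We now turn to the statistics of the impacts.

\section{Self Organised Criticality}
We regard each impact as a rupture and define its magnitude as the logarithm of its power, $M=\log_{10}|P|^2$. Let $N(u)$ be the number of impacts larger than $u$. The Gutenberg-Richter relation \cite{gutenberg},
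\begin{equation}\label{grlaw}
\log_{10}N=a-bM,
\end{equation}
then means $N(u)\propto u^{-2b}$. Below, $C$ and $\gamma$ denote large and small positive constants that may change from line to line.

We first show that for finite $n$ the relation cannot continue to arbitrarily small sizes. This holds for the general system \eqref{eom} on a time interval $[0,T]$, and for any impact law that satisfies \eqref{loss} with some $\eta>0$. Two conditions are needed.

(H1) The function $f$ has bounded variation. After removal of finitely many times, $[0,T]$ consists of intervals on each of which $f$ has one strict sign, and $|f|$ is either monotone or bounded away from zero.

(H2) For each nonempty set $B$ of balls, the vector $p^B=W_{BB}^{-1}(Wp)_B$ has no zero component.

A sinusoidal drive of any amplitude satisfies (H1). Condition (H2) is generic, and for both bases $p^B$ is positive. For the rigid base, $p^B_i=\mu_i\mu_0/(\mu_0+\sum_{j\in B}\mu_j)$. For the chain, $y=p^B-1$ solves $y_j=-\kappa(y_{j-1}+y_{j+1})$ on $B$, with values $-1$ or $0$ outside $B$, so that $|y_j|\le2\kappa<1$ on $B$.

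\begin{theorem}\label{finite}
Let $n$ be finite and assume (H1) and (H2). Every motion satisfies
\begin{equation}\label{polylog}
N(u)\le C\,(\log 1/u)^n,\qquad 0<u\le\tfrac12,
\end{equation}
where $C$ depends only on $W,p,\eta,f,T$ and on bounds for $q$ and $v$. The closure of the set of impact times is countable. The exponent $n$ cannot be lowered.
\end{theorem}

We start with three observations. First, whenever ball $i$ touches,
\begin{equation}\label{touch}
\dot q_i^-\le0\le\dot q_i^+.
\end{equation}
In particular, the non-atomic part of $R$ does no work. With \eqref{loss}, this shows that $|v|$ increases at a rate of at most $|p||f|$.

Second, $R_i\ge0$, and the total of $R_i$ over an interval $I$ is the increment of $v_i$ plus $p_i\int_If$. So the variation of $v$ obeys
\begin{equation}\label{var}
\Var_Iv\le C\Bigl(\sup_I|v|+\int_I|f|\Bigr).
\end{equation}
This will play the role of Sinai's bound on collisions in a polyhedral angle \cite{sinai}.

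Third, call an interval \emph{pressing} if all components of $fp$ are positive on it. There the energy $E=|v|^2/2+f\,p\cdot q$ vanishes only at rest. Its differential is $(p\cdot q)\,df$, minus a loss of at least $\eta|P|^2/2$ at each impact. Hence $E\exp(-\Lambda_+)$ is nonincreasing, where $\Lambda_+$ is now the accumulated rise of $\log|f|$.

The next lemma excludes long motions made of soft landings only. Compactness arguments in an impulse variable were used for a related purpose by Halm and Posa \cite{halm}.

\begin{lemma}\label{soft}
Let $I$ be an open pressing interval with $\Var_I\log|f|\le\log2$, and let $A=\inf_I|f|$. If $0<\lambda^2\le2E\le16\lambda^2$ on $I$, then $I$ has length at most $C\lambda/A$, where $C$ depends only on $W,p,\eta$.
\end{lemma}

\begin{proof}
We may take $f$ and $p$ positive. Measuring time in units of $\lambda/A$ and velocity in units of $\lambda$, we may take $A=\lambda=1$. The total rise of $E$ on $I$ is bounded, so at most $C/\sigma^2$ impacts exceed a given $\sigma$. It is enough to find $L$ and $\sigma$ such that every closed subinterval of length $L$ contains an impact larger than $\sigma$.

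Fix $L$, and suppose that there are such motions and subintervals whose largest impacts $\sigma_k$ tend to zero. Let $H=\int f\,dt$ and let $Q_i$ be the accumulated impulse $\int R_i$. Parametrise each motion by $s=H+\sum_iQ_i$, interpolating $Q$ and $v$ linearly across impacts. By \eqref{var} the range of $s$ is bounded. The functions $H,Q,v,q$ are uniformly Lipschitz in $s$, so a subsequence converges uniformly. With a prime for $d/ds$, the limit satisfies $v'=Q'-pH'$. In the limit $H$ increases by at least $L$, and $(q,v)$ never vanishes.

By \eqref{touch}, in the $k$th motion $Q_i$ grows only where $q_i=0$ and $|(Wv)_i|\le C\sigma_k$. In the limit, $Q_i$ is therefore constant near any point where $q_i>0$ or $(Wv)_i\ne0$. A Lipschitz function has zero derivative almost everywhere on its zero set. So $Q_i'\,(Wv)_i'=0$ almost everywhere, and
\[
H'\,p\cdot Wv'=(Q'-v')\cdot Wv'=-|v'|^2.
\]
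Where $H'=0$ this gives $v'=0$. Since $(q,v)\ne0$, at almost every $s$ some $Q_i'$ vanishes. Then $v_i'=-p_iH'$, and $|v'|^2\ge\gamma H'^2$. In all cases $p\cdot Wv'\le-\gamma H'$, with $\gamma$ depending only on $W$ and $p$. Integrating and using $|v|\le4$ gives $\gamma L\le8|p|$. For any larger $L$, the required $\sigma$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
We claim that $[0,T]$ can be cut at $C\log(1/u)$ times so that, on each remaining open interval, either no impact exceeds $u$ or some ball never touches.

By (H1) and (H2), a bounded number of cuts leaves intervals $J$ of three kinds:
\begin{enumerate}
\item[(a)] $|f|\le u$ on $J$;
\item[(b)] some component $fp_i$ is negative throughout $J$;
\item[(c)] $J$ is pressing and $\Var_J\log|f|\le C\log(1/u)$.
\end{enumerate}
Put $\ell=\max(|v|,u/4)$ in cases (a) and (b), and $\ell=\max(\sqrt{2E},u/4)$ in case (c). In the first two cases,
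\[
\int_J\frac{|f|}{\ell}\,dt\le C\log(1/u).
\]
This is immediate in case (a). In case (b), $v_i$ is increasing, with $dv_i\ge|p_if|\,dt$, and $\ell\ge\gamma(|v_i|+u)$. The integral is then at most $C\int_{-C}^Cdy/(|y|+u)$.

The total rise of $\log\ell$ is at most $|p|\int_J|f|/\ell$ in cases (a) and (b). In case (c) it is at most half the rise of $\log|f|$. As $u/4\le\ell\le C$, in every case $\Var_J\log\ell\le C\log(1/u)$.

We can therefore cut $J$ into $C\log(1/u)$ open intervals $I$ on which $\lambda\le\ell\le2\lambda$, where $\lambda=\inf_I\ell$. We also require $\int_I|f|/\ell\le1$ in cases (a) and (b), and $\Var_I\log|f|\le\log2$ in case (c). If $\lambda=u/4$, then $|v|\le u/2$ and no impact in $I$ exceeds $u$.

Otherwise $\ell$ equals $|v|$, or $\sqrt{2E}$ in case (c), throughout $I$. Then $\int_I|f|\le C\lambda$, by construction or by Lemma~\ref{soft}, and \eqref{var} gives $\Var_Iv\le C\lambda$. Fix a small $\delta$ and cut $I$ into $C/\delta$ open pieces, on each of which $\Var v$ and $\int|f|$ are at most $\delta\lambda$. Take any time in a piece.

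If $|v|\ge\lambda/2$ at that time, then $|\dot q_i|\ge\gamma\lambda$ for some $i$. This velocity keeps its sign and stays away from zero on the piece, so by \eqref{touch} ball $i$ does not touch. If $|v|<\lambda/2$, we are in case (c) and $f\,p\cdot q\ge3\lambda^2/8$. Then $q_i\ge\gamma\lambda^2/A$ for some $i$. The piece lasts at most $\delta\lambda/A$, so $q_i$ changes by at most $C\delta\lambda^2/A$, and again ball $i$ does not touch. The claim is proved.

While one ball does not touch, the set $B$ of the others obeys
\begin{equation}\label{reduced}
\ddot q_B=W_{BB}\,(R_B-fp^B).
\end{equation}
This is a system of the same kind with $n-1$ balls, and it inherits (H1) and (H2) with uniform constants. Its squared speed $\dot q_B\cdot W_{BB}^{-1}\dot q_B$ is at most $|v|^2$ and has the same jumps $P\cdot(\dot q^++\dot q^-)$. The sizes $|P|$ are unchanged, so \eqref{loss} persists. If $N_n$ denotes the largest possible count for $n$ balls, we obtain $N_n\le C\log(1/u)\,(1+N_{n-1})$ and $N_0=0$. This proves \eqref{polylog}.

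For countability we use induction again, on one of the open intervals in (H1). Each time with $q\ne0$ has a neighbourhood in which \eqref{reduced} applies, and countably many such neighbourhoods cover these times. The impacts themselves are countable. At any other time with $q=0$, \eqref{touch} gives $v=0$. If some $fp_i$ is negative, $v_i$ is strictly increasing, so this happens at most once. If the interval is pressing, $E$ stays zero afterwards and there are no more impacts. The closure is thus countable.

Finally, take the chain and let mode 1 perform a single train, shorter than $T_0$. The impacts of ball $i$ are labelled by integers $k_1,\dots,k_i\ge0$, which count the uses of rule 2 in each mode. Their sizes are within a fixed factor of $\prod_j\eps_j^{k_j}$. Counting lattice points in a simplex gives
\[
N(u)\sim\frac{(\log1/u)^n}{n!\,\prod_{i=1}^n\log(1/\eps_i)}\qquad(u\to0).\qedhere
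\]
\end{proof}

The asymptotic $b$-value of any finite collection of balls is therefore zero. We next show that the chain has a genuine power law above a lower cut-off, and that no parameter needs to be tuned for it. The first step is to show that the drive sustains the avalanches.

\begin{proposition}\label{attract}
Assume \eqref{nest} and $\pi(1-\eps)/(1+\eps)<\Gamma<1$. For every $n\ge2$ the chain has a periodic motion with one avalanche in each period. For finite $n$ it attracts all nearby motions.
\end{proposition}

\begin{proof}
Mode 1 has the classical period-one orbit \cite{holmes,luck}. It lands with speed $V=T_0/(1+\eps_1)$, at the phase $\varphi$ given by
\[
\Gamma\cos\varphi=-\pi\,\frac{1-\eps_1}{1+\eps_1},\qquad\sin\varphi<0.
\]
Linearise the flight equations $U\tau=\int_0^\tau(\tau-s)f(t_0+s)\,ds$ and $U+V=\int_0^\tau f(t_0+s)\,ds$ about this orbit. The bounce map has determinant $\eps_1^2$ and trace $(1+\eps_1)^2f_0-2\eps_1$, where $f_0=1+\Gamma\sin\varphi\in(0,1)$. The modulus of the trace is less than $1+\eps_1^2$, so the orbit is asymptotically stable. Proposition~\ref{solve} extends it to the chain.

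Balls $2,\dots,n$ are at rest during the last fraction $1-\chi$ of each period. Perturb the whole state slightly at a time inside this interval. Ball 1 stays in the air for a fixed time, during which we may assume $\Var\log f\le\log2$. The other balls obey the pressing system \eqref{reduced}, with a small initial energy $E_0$. By Lemma~\ref{soft}, the nonincreasing quantity $2E\exp(-\Lambda_+)$ spends a time of at most $C\lambda$ in $[\lambda^2,4\lambda^2]$. Summing over dyadic $\lambda$ shows that these balls come to rest within a time $C\sqrt{E_0}$. Meanwhile $w_1=x_1$ continues its free flight. From then on Proposition~\ref{solve} applies, with mode 1 close to its stable orbit.
\end{proof}

Each period consists of an avalanche followed by a stasis, which is punctuated equilibrium in a simple form. To describe the avalanche, let $D\in(0,1)$ be the root of
\begin{equation}\label{moran}
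\eps^D+\rho^D=1.
\end{equation}
The \emph{size} $S$ of a rupture is the time from the impact until the same ball comes to rest. This interval contains all the descendants of that impact. From now on, constants depend only on $e,\theta,\Gamma$, and in particular not on $n$. We write $X\asymp Y$ for $\gamma Y\le X\le CY$.

\begin{theorem}\label{gr}
Let $2\le n\le\infty$. Consider an avalanche of Proposition~\ref{solve}, triggered by a landing of mode 1 with speed $V$. Suppose that $u>0$ and $C\rho^n\le u/V\le\gamma$, with $\rho^\infty=0$. Then the following hold.
\begin{enumerate}
\item[(i)] The avalanche has $N(u)\asymp(V/u)^D$.
\item[(ii)] Each of its ruptures has $S\asymp|P|$.
\item[(iii)] For $Cu\le t\le\gamma V$, the fraction of pairs of impacts larger than $u$ that are at most $t$ apart is $\asymp(t/V)^D$.
\end{enumerate}
\end{theorem}

Label the flights of the avalanche by binary words $\alpha$. The first flight of mode 2 is the empty word. The landing of $\alpha$, at time $t_\alpha$, launches $\alpha0$ by rule 2 and $\alpha1$ by rule 3. A word with $k$ zeros and $j$ ones belongs to mode $j+2$, and exists if $j\le n-2$. Give it the weight $r_\alpha=\eps^k\rho^j$. Let $z_\alpha$ be the end of its train, and put $I_\alpha=[t_\alpha,z_\alpha]$.

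\begin{lemma}\label{words}
If $r_\alpha\ge\rho^{n-2}$, the flight $\alpha$ exists, and its speeds, its duration, its impact and $|I_\alpha|$ are all $\asymp r_\alpha V$. Two distinct such words, with longest common prefix $\xi$, satisfy $|t_\alpha-t_{\alpha'}|\asymp r_\xi V$. All other impacts are at most $C\rho^nV$.
\end{lemma}

\begin{proof}
The avalanche lasts less than one period. By \eqref{dist}, it suffices for the speeds to compare $r_\alpha$ with the product of the ratios $\eps_i,\rho_i$ along $\alpha$. For $n=\infty$ they are equal. For finite $n$ put $h=n-2-j$. The inequality $\eps^k\rho^j\ge\rho^{n-2}$ gives $h\ge0$ and $k\le Ch$. Every zero occurs in a mode $i\le j+2$, where \eqref{conv} gives $1\le\eps_i/\eps\le1+C\theta^{2h}$. The zeros thus contribute a factor between $1$ and $\exp(Ch\theta^{2h})$, which is bounded. Each $\rho_i$ is used at most once, and $|\log(\rho_i/\rho)|\le C\theta^{2(n-i)}$ is summable. So the speeds are $\asymp r_\alpha V$. The duration and $|I_\alpha|$ follow from \eqref{dur} and the bound on a train in Proposition~\ref{solve}.

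Both $t_\alpha$ and $t_{\alpha'}$ lie in $I_\xi$, which bounds their distance from above. If one word is $\xi$ itself, the distance is at least the duration of $\xi0$ or $\xi1$. Otherwise one time lies in $I_{\xi1}$ and the other in $I_{\xi0}$. By Proposition~\ref{solve} these intervals are separated by at least $(1-\chi)(t_{\xi0}-t_\xi)\ge\gamma r_\xi V$.

Any other word has a prefix of weight in $[\rho^{n-2},\rho^{n-3})$. Along a line of descent the speed cannot grow by more than the factor $\beta^{1/2}$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gr}]
We count words by Moran's method \cite{moran}. For $0<y\le1$, let $\mathcal N(y)$ be the number of binary words with $r_\alpha\ge y$. Let $\partial(y)$ be the set of words with weight below $y$ whose parent has weight at least $y$. These are the leaves of a finite binary tree, so there are $\mathcal N(y)+1$ of them. Their weights lie in $[\rho y,y)$, and \eqref{moran} gives $\sum_{\alpha\in\partial(y)}r_\alpha^D=1$. Hence
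\begin{equation}\label{count}
y^{-D}<\mathcal N(y)+1\le(\rho y)^{-D}.
\end{equation}
By Lemma~\ref{words}, the impacts larger than $u$ include the words with $r_\alpha\ge Cu/V$, and are included among those with $r_\alpha\ge\gamma u/V$. This proves (i).

The size $S=|I_\alpha|$ is the duration of the train starting with $\alpha0$. By \eqref{dur} and the bound on a train, it is comparable to the landing speed of $\alpha$. This proves (ii).

For (iii), take $Cy\le\tau\le1$. Two words have a longest common prefix of weight below $\tau$ exactly when they extend the same $\xi\in\partial(\tau)$. The number of such ordered pairs of distinct words, with both weights at least $y$, is
\[
\sum_{\xi\in\partial(\tau)}\mathcal N(y/r_\xi)\,[\mathcal N(y/r_\xi)-1]\asymp\tau^{-D}(\tau/y)^{2D}.
\]
This is a fraction $\asymp\tau^D$ of all pairs. By Lemma~\ref{words}, the fraction in (iii) lies between two such quantities, each with $y\asymp u/V$ and $\tau\asymp t/V$.
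\end{proof}

Up to bounded terms, (i) is the Gutenberg-Richter relation \eqref{grlaw} and (ii) is the relation $\log_{10}S=cM+d$. By (iii), the density of time differences, averaged over sufficiently wide logarithmic bins, is $P_t(t)\asymp t^{-m}$ at fixed $V$. The exponents are
\begin{equation}\label{exponents}
b=\frac D2,\qquad c=\frac12,\qquad m=1-D=1-\frac bc.
\end{equation}
In particular $m<1$, which is the criterion of criticality used in Ref.~\cite{gip}. The relation between $m$ and a fractal dimension is familiar from extremal models \cite{pmb}. Here the dimension itself is fixed by the masses and the restitution, through \eqref{ratios} and \eqref{moran}.

As an example, take $e=0.8$, $\Gamma=0.4$ and $\theta=0.02$, that is $\mu_0\approx12\mu$. Then $\chi\approx0.82$, Proposition~\ref{attract} applies, $\rho\approx0.036$ and $D\approx0.62$. Each added ball lowers the cut-off in amplitude by a factor of about 28.

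Every $D\in(0,1)$ occurs. With $e=1-\delta$, $\Gamma=2\delta$ and $\theta=\delta/4$, the hypotheses of Proposition~\ref{attract} hold for small $\delta$, and $D\to1$ as $\delta\to0$. Decreasing $\theta$ then preserves the hypotheses and takes $D$ continuously to zero.

\section{The Devil's Staircase}
In models of evolution, punctuated equilibrium is displayed by plotting the accumulated activity against time \cite{pmb}. The curve is flat during stasis and rises in bursts that are themselves interrupted on all scales. Boettcher and Paczuski obtained such a Devil's staircase in a solvable stochastic model \cite{bp}. We now obtain one from the equations of motion.

Let $\Phi_u(t)$ be the fraction of the impacts larger than $u$, in a given avalanche, that have occurred by time $t$. Limits of $\Phi_u$ are taken along sequences $u\to0$, in the sense of weak convergence of the measures $d\Phi_u$.

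\begin{theorem}\label{stair}
For finite $n$, every limit of $\Phi_u$ is a pure jump function. For $n=\infty$, every limit is continuous, and its points of increase form one and the same Cantor set $K$, of Hausdorff dimension $D$. Its optimal H\"older exponent is $D$, and the number of its plateaus longer than $t$ is $\asymp(V/t)^D$ for $t\le\gamma V$. If $\log\eps/\log\rho$ is irrational, then $\Phi_u$ converges and $u^DN(u)$ has a finite positive limit.
\end{theorem}

\begin{proof}
For finite $n$, all the measures $d\Phi_u$ are carried by one countable compact set, by Theorem~\ref{finite}. So is every limit, which is therefore purely atomic. This argument applies to any system covered by that theorem.

Let $n=\infty$. The intervals $I_{\alpha1}$ and $I_{\alpha0}$ lie in $I_\alpha$ and are separated by a gap $\asymp r_\alpha V$. Hence
\[
K=\bigcap_{k\ge0}\ \bigcup_{|\alpha|=k}I_\alpha
\]
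is a Cantor set. The impacts in $I_\alpha$ are those of the words extending $\alpha$. By Lemma~\ref{words} and \eqref{count}, for small $u$ the number $N_\alpha(u)$ of them larger than $u$ is $\asymp(r_\alpha V/u)^D$. Only finitely many impacts lie outside the intervals of a given generation. So every limit measure $\nu$ has support $K$, and $\nu(I_\alpha)\asymp r_\alpha^D$.

The intervals $I_\alpha$ with $\alpha\in\partial(\tau)$ cover $K$. Their lengths are $\asymp\tau V$ and their mutual distances are at least $\gamma\tau V$. It follows that
\[
\nu([t_0-t,t_0+t])\asymp(t/V)^D,\qquad t_0\in K,\quad t\le V.
\]
This gives continuity and the optimal H\"older exponent. The same covers give $\dim K\le D$, and the mass distribution principle \cite{falconer} gives $\dim K\ge D$.

The plateaus are the gaps of $K$. There is one for each word $\alpha$, containing the gap between $I_{\alpha1}$ and $I_{\alpha0}$ and contained in $I_\alpha$. Its length is $\asymp r_\alpha V$, so \eqref{count} counts the plateaus.

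For the last claim we use the renewal method, introduced for self-similar sets by Lalley \cite{lalley}. With $\mathcal N(y)=0$ for $y>1$, we have
\[
\mathcal N(y)=1+\mathcal N(y/\eps)+\mathcal N(y/\rho),\qquad y\le1.
\]
In the variable $\log(1/y)$, this is a renewal equation for $y^D\mathcal N(y)$. Its steps $\log(1/\eps)$ and $\log(1/\rho)$ have probabilities $\eps^D$ and $\rho^D$, and its forcing term decays exponentially. When the ratio of the steps is irrational, the renewal theorem \cite{feller} gives
\[
\lim_{y\to0}y^D\mathcal N(y)=\frac{1}{D\,[\eps^D\log(1/\eps)+\rho^D\log(1/\rho)]}.
\]
By \eqref{dist}, the impact $\alpha\alpha'$ has $r_{\alpha'}$ times the size of the impact $\alpha$, up to a factor whose logarithm is at most $C\omega|I_\alpha|$ in modulus. The upper and lower limits of $u^DN_\alpha(u)$ therefore differ by a factor of at most $\exp(C\omega|I_\alpha|)$. Apply this to the descendants of $\alpha$ in generation $k$, add the counts, and let $k\to\infty$. We find that $u^DN_\alpha(u)$ converges for every $\alpha$. This determines all the masses $\nu(I_\alpha)$, and hence $\nu$.
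\end{proof}

Since $D<1$, the staircase is complete, in the sense that its plateaus fill all of the time except a set of measure zero. By Lemma~\ref{words}, a chain of $n$ balls has the same hierarchy of steps down to durations of order $\rho^nV$. This provides a mechanism for the observation in Ref.~\cite{gip} that the staircase becomes more pronounced as balls are added.

\section{Conclusion}
In conclusion, the signatures of SOC reported for coupled bouncing balls can be derived from mechanics, and their range of validity can be stated exactly. Finitely many balls produce at most of order $(\log1/u)^n$ impacts larger than $u$, and this is optimal. On a hinged base, nested chattering yields an attracting state with a Gutenberg-Richter law and power-law correlations, governed by the single number $D$. The scaling range grows with the number of balls, and in the infinite chain the activity is a Devil's staircase.

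Theorem~\ref{finite} covers rigid and hinged bases at any drive amplitude. The power laws are proved for the idealised chain, with weak coupling and $\Gamma<1$, and they concern impacts rather than a filtered voltage. We have not fitted the data of Ref.~\cite{gip}. The values $c=0.48$ and $m=0.65$ reported there are compatible with \eqref{exponents} if the magnitude is read as the logarithm of the power. The reported Gutenberg-Richter slope, however, is steeper than our bound $b<1/2$ allows. Whether the power laws persist with elastic forces in the base, or when \eqref{nest} fails and the trains overlap, remains open.

\end{document}
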